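# A smooth Birkhoff–von Neumann theorem and the representation of Markov chains by invertible random maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed connected manifold of dimension at least two, every Markov chain with a smooth positive transition density is the one-point motion of i.i.d. random diffeomorphisms. These can be drawn from a compact smooth finite-dimensional family whose members all preserve the stationary measure. Doubly stochastic chains on symplectic manifolds are realised in the same way by Hamiltonian diffeomorphisms. We also treat bounded noise. A lower semicontinuous density that is positive on a tube around a diffeomorphism is represented by $C^\infty$ diffeomorphisms, and an atomless Feller kernel filling such a tube is represented by homeomorphisms. No smallness is assumed. All these statements fail in dimension one.

## 1. Introduction

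Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge2$, $d$ is a Riemannian distance, and $m$ is a probability measure with smooth positive density. Diffeomorphisms are $C^\infty$. A Markov kernel $P=(P_x)_{x\in M}$ is *Feller* if $x\mapsto P_x$ is weakly continuous. It has *transition density* $p$ if $P_x=p(x,\cdot)m$. A random map $f$ *represents* $P$ if $f(x)$ has law $P_x$ for **every** $x$.

Much of smooth ergodic theory for random systems requires invertible maps. It therefore matters which Markov chains are represented by random homeomorphisms or diffeomorphisms. The representation problem is discussed by Kifer [Ki, §1.1] and Bonatti–Díaz–Viana [BDV, D.4], and is the subject of Jost–Kell–Rodrigues [JKR].

### Previous results

The general representation theorems give maps that need not be invertible.

- Every kernel is represented by measurable maps (Kifer [Ki]).
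- Feller kernels with full supports are represented by continuous maps (Blumenthal–Corson [BC]).
- Smooth positive densities are represented by smooth maps (Quas [Q]).
- Densities with convex supports, or with controlled decay at a boundary, are represented by continuous or $C^k$ maps under the hypotheses of [JKR] and of Jost–Matveev–Portegies–Rodrigues [JMPR].

Invertible representations on the circle are characterised in [ZH, Appendix]. In higher dimensions, the criteria known to us are perturbative: the constructed maps are invertible when they are $C^1$-close to a given diffeomorphism. See [BV, Example 1.7], [BDV, D.4] and the last section of [JKR].

For doubly stochastic densities, Sudakov [S] obtained a representation by measure-preserving bijections, which are only measurable. The results of Katok [Ka] and Brenier–Gangbo [BG] give weak approximation by conservative diffeomorphisms, but not exact representation.

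### New results

Let $\mathfrak g$ be the space of smooth vector fields that are divergence free for $m$. If $m$ is the normalised volume of a symplectic form, $\mathfrak g$ may instead be the space of Hamiltonian fields. In either case, let $G$ be the group of time-one maps of smooth time-dependent fields in $\mathfrak g$.

A *smooth model* is a random diffeomorphism $F_t$, where $(t,x)\mapsto F_t(x)$ is smooth on $\mathbb R^N\times M$ and $t$ has a smooth compactly supported density. All derivatives of the maps that occur, and of their inverses, are then uniformly bounded.

**Theorem A.** *Let $p\in C^\infty(M\times M)$ be positive, with $\int p(x,y)\,dm(y)\equiv1$ and $\int p(x,y)\,dm(x)\equiv1$. Then $p$ is the transition density of a smooth model with values in $G$.*

**Corollary.** *Every Markov chain on $M$ with a smooth positive transition density is represented by a smooth model. Its maps can be chosen to preserve the stationary measure and to lie in any prescribed isotopy class of diffeomorphisms.*

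For example, this applies to any smooth map of $M$, of any degree, followed by heat-kernel noise.

To treat bounded noise we need a condition on the support. For $U\subset M\times M$ write $U_x=\{y:(x,y)\in U\}$ and $U^y=\{x:(x,y)\in U\}$.

**Definition.** A nonempty open set $U\subset M\times M$ is *flexible* if every compact $K\subset U$ admits a compact $L\subset U$ with the following property. Whenever finitely many open sets each meet $K$, there is a diffeomorphism whose graph lies in $L$ and meets all of them.

By Lemma 5, every *tube*
$$\{(x,y):d(f(x),y)<\varepsilon\}$$
is flexible, where $\varepsilon>0$ is arbitrary and $f$ is a diffeomorphism or a uniform limit of diffeomorphisms. In particular $M\times M$ is flexible.

**Theorem B.** *Let $p$ be a lower semicontinuous transition density such that $U=\{p>0\}$ is flexible.*

1. *It is represented by a random $C^\infty$ diffeomorphism with graph in $U$.*
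2. *If also $\int p(x,y)\,dm(x)=1$ for all $y$, this diffeomorphism can be chosen to preserve $m$.*

Call a kernel $P$ *adapted* to $U$ if it is Feller and each $P_x$ has no atoms, satisfies $P_x(U_x)=1$, and charges every nonempty open subset of $U_x$.

**Theorem C.** *Every kernel adapted to a flexible set $U$ is represented by a random homeomorphism with graph in $U$. In particular, every atomless Feller kernel with full supports is represented by random homeomorphisms.*

### The hypotheses

*Dimension.* On the circle, take disjoint arcs $I_1,\dots,I_4$ in cyclic order and points $x_i\in I_i$. A smooth positive doubly stochastic kernel can send $x_1,x_2,x_3,x_4$ into $I_2,I_1,I_3,I_4$ respectively, each with probability greater than $3/4$. A representing map does all four with positive probability, and no homeomorphism can.

*Atoms.* The kernel $P_x=\frac12\delta_{y_0}+\frac12m$ has no injective representation, as one sees by considering three points $x$.

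*Supports.* Small round supports do not suffice. On a flat torus let $\operatorname{supp}P_x=\overline B(x,r(x))$, where $r$ is smooth and positive, $r(x_0)=10\varepsilon$, and $r=\varepsilon$ outside $B(x_0,\varepsilon)$. A representing homeomorphism almost surely moves all points outside that ball by at most $\varepsilon$. By Brouwer's theorem their images cover the complement of $\overline B(x_0,3\varepsilon)$. So the image of $x_0$ cannot have law $P_{x_0}$.

*Derivatives.* Theorem B asserts no derivative bounds. Under its hypotheses even an integrable Lipschitz constant is impossible in general, since it would make $x\mapsto\int\varphi\,dP_x$ Lipschitz for smooth $\varphi$. We do not characterise the bounded noises that admit such bounds.

### Method

Representable kernels form a convex set. For Theorem A we show that this set is dense among the nonnegative doubly stochastic smooth functions and has an interior point. The interior point is the main step. For Theorems B and C we repeatedly split off a fixed fraction of the kernel.

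## 2. Preliminaries

For a map $f$, put $\gamma_f=(\mathrm{id},f)_*m$. The kernel of a random continuous map is Feller. Hence, to show that it has a given continuous transition density $p$, it suffices to check that $\mathbb E\gamma_f=p\,m\otimes m$.

Suppose that in a smooth model $t\mapsto F_t(x)$ is a submersion on the support of the law of $t$, for every $x$. Then the model has a smooth transition density, because $(t,x)\mapsto(x,F_t(x))$ is a submersion there.

A *$G$-chart* is a chart in which $m$ is Lebesgue measure. In the Hamiltonian case we require a Darboux chart, after scaling the symplectic form. By the Poincaré lemma, a divergence-free or Hamiltonian field on a coordinate ball agrees on any smaller ball with a field in $\mathfrak g$ supported in the larger one. Thus $\mathfrak g$ spans $TM$, and $G$ is transitive.

Let $\mathcal D$ be the affine space of smooth real functions on $M\times M$ with both marginals identically $1$, with the $C^\infty$ topology. Let $\mathcal R\subset\mathcal D$ consist of the smooth transition densities of smooth models in $G$.

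**Lemma 1.** *A finite mixture of smooth models in $G$ has the law of a smooth model in $G$. In particular, $\mathcal R$ is convex.*

*Proof.* Given two models $F,F'$, add dummy parameters so that both use $\mathbb R^N$. Choose a smooth path $g_s$ in $G$ from the identity to $F_0$. Then $\tilde F_{s,t}=F_{st}F_0^{-1}g_s$ joins the identity to $F_t$. Define $\tilde F'$ likewise. Let $\sigma:\mathbb R\to[0,1]$ be smooth, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. The family $\tilde F_{1-\sigma(s),t}\tilde F'_{\sigma(s),t}$ equals $F_t$ for $s\le0$ and $F'_t$ for $s\ge1$. Place the required smooth weights in these two regions. ∎

**Smoothing.** Choose finitely many fields in $\mathfrak g$ spanning $TM$. Let $E_t$ be the composition of their flows for times $t_1,t_2,\dots$. Give $t$ a smooth density supported in $|t|<\delta$. For small $\delta$ this model has a smooth transition density $k_\delta$, and
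$$\int\varphi(z)k_\delta(z,y)\,dm(z)=\mathbb E\,\varphi(E_t^{-1}y).\tag{1}$$
For a probability measure $\gamma$ on $M\times M$, set
$$\mathcal S_\delta\gamma(x,y)=\int k_\delta(z,x)k_\delta(z',y)\,d\gamma(z,z').$$
The definition and (1) give the following facts.

- **(S1)** If a diffeomorphism $g$ preserves $m$, then $E_tgE_s^{-1}$, with $s$ an independent copy of $t$, has transition density $\mathcal S_\delta\gamma_g$.
- **(S2)** If $\gamma_j\to\gamma$ weakly, then $\mathcal S_\delta\gamma_j\to\mathcal S_\delta\gamma$ in $C^\infty$.
- **(S3)** As $\delta\to0$, $\mathcal S_\delta(q\,m\otimes m)\to q$, uniformly if $q$ is continuous and in $C^\infty$ if $q$ is smooth.

## 3. Proof of Theorem A

### 3.1. Density

The next lemma is essentially known [Ka, BG]. We include a proof covering both groups.

**Lemma 2.** *Every probability measure $\gamma$ on $M\times M$ with both marginals $m$ is a weak limit of convex combinations of measures $\gamma_g$, $g\in G$.*

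*Proof.* Call a permutation $\sigma$ of finitely many disjoint sets $A_i$ *realisable* if there are $g\in G$ making all $m(gA_i\triangle A_{\sigma(i)})$ arbitrarily small. Realisable permutations form a group.

First divide a cube $Q$ in a $G$-chart into equal small cubes. We claim that all their permutations are realisable by maps supported in $Q$. It suffices to exchange two cubes with a common face. Their union is $R\times Q'$, where $R$ is a rectangle in a coordinate plane, chosen symplectic in the Hamiltonian case.

Centre $R$ at $0$, and choose a norm $\nu$ on the plane, smooth off $0$, whose unit ball lies in the interior of $R$ and nearly fills it. By homogeneity, all nonzero orbits of the Hamiltonian $\nu^2$ have the same period. By symmetry, the half-period map is $-\mathrm{id}$. Replace $\nu^2$ by $\zeta(\nu^2)$, where $\zeta$ is constant near $0$, vanishes on $[1,\infty)$, and has derivative $1$ on most of $[0,1]$. Multiply by a cutoff in $Q'$ equal to $1$ on most of $Q'$. Use the result as a Hamiltonian, or as a stream function for the plane of $R$. Its flow is supported in $R\times Q'$ and, at the half-period, performs a half-turn on most of this set. This proves the claim.

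Next partition $M$ into $N$ sets $A_i$ of measure $1/N$ and small diameter. To obtain these, start from a fine partition into sets of positive measure and take $N$ large. Shift mass less than $1/N$ along each edge of a spanning tree of the adjacency graph, so that all measures become multiples of $1/N$. Then subdivide.

If the closures of $A_i$ and $A_j$ meet, both sets lie in a cube $Q$ as above. Approximating the sets $A_l\cap Q$ by unions of small cubes shows that the transposition $(ij)$ is realisable. Since $M$ is connected, every permutation is realisable.

By Birkhoff's theorem, the matrix $N\gamma(A_i\times A_j)$ is a convex combination of permutation matrices. So some convex combination of measures $\gamma_g$ gives each $A_i\times A_j$ a mass arbitrarily close to $\gamma(A_i\times A_j)$. Let the diameters tend to zero. ∎

By Lemmas 1 and 2 and (S1)–(S3),
$$\text{every nonnegative }p\in\mathcal D\text{ lies in the closure of }\mathcal R.\tag{2}$$

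### 3.2. An interior point

Write $B_r$ for the open ball of radius $r$ about $0$ in $\mathbb R^n$.

**Proposition 3.** *For every $(x_0,y_0)$ there are $G$-charts centred at $x_0$ and $y_0$, numbers $r,\eta>0$ and $k\in\mathbb N$, and $p_0\in\mathcal R$, such that*
$$p_0+\sum_{i,j}\partial_{x_i}\partial_{y_j}T^{ij}\in\mathcal R$$
*for every smooth matrix function $T$ with compact support in $B_r\times B_r$ and $\|T\|_{C^k}<\eta$.*

*Proof.* By composing with an element of $G$ and transporting the chart, we may assume that $x_0=y_0$ and use one chart.

**Step 1: twists and affine maps.** In the Hamiltonian case, let $J$ be the standard complex structure and $H$ the linear symplectic group. Otherwise let $H=SL_n(\mathbb R)$, and let $J$ be the quarter-turn on the first coordinate plane and zero on its orthogonal complement. In both cases $\Pi=-J^2$ is a nonzero projection, and
$$e^{\tau J}=I-\Pi+\cos\tau\,\Pi+\sin\tau\,J.$$

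The group $H$ acts irreducibly on $\mathbb C^n$, so by Burnside's theorem it spans all matrices. The span of the matrices $B\Pi A^{\mathsf T}$, $A,B\in H$, is therefore a nonzero two-sided ideal. Choose $A_\alpha,B_\alpha\in H$, $1\le\alpha\le n^2$, such that
$$\Gamma_\alpha=B_\alpha\Pi A_\alpha^{\mathsf T}$$
form a basis of the real $n\times n$ matrices.

Since $H$ is connected, cutting off constant and linear fields gives smooth families $\Phi^\alpha_a,\Psi^\alpha_b\in G$, with $a,b\in\mathbb R^n$, such that for some small $r>0$,
$$\Phi^\alpha_a(z)=a+B_\alpha z,\qquad\Psi^\alpha_b(z)=b+A_\alpha z\qquad(a,b,z\in B_{4r}).$$
If $h$ is smooth and vanishes on $[4r^2,\infty)$, define the twist
$$R[h](z)=e^{h(|z|^2)J}z,$$
extended by the identity. It belongs to $G$, being the time-one map of the field $h(|z|^2)Jz\in\mathfrak g$.

**Step 2: a family of models.** Let $E'_t$ be a composition of flows of fields in $\mathfrak g$ that vanish on $B_r$ and span $TM$ over $M\setminus B_{2r}$. Take independent random parameters as follows.

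- $\alpha$ is uniform on $\{1,\dots,n^2\}$.
- $(a,b)$ has a smooth density compactly supported in $B_{4r}\times B_{4r}$ and equal to a constant $w_0>0$ on $B_{2r}\times B_{2r}$.
- $\theta\in\mathbb R$ has a smooth compactly supported density and is uniform modulo $2\pi$.
- $t$ has a smooth density with support so near $0$ that $E'_t(B_{2r})\subset B_{4r}$ and $t\mapsto E'_t(z)$ is a submersion for $z\notin B_{2r}$.

Fix a smooth $\chi$ equal to $1$ on $[0,r^2]$ and to $0$ on $[4r^2,\infty)$. For $|u|<1$, let $\Theta(\cdot,u)$ be the inverse of $\tau\mapsto\tau+u\sin\tau$. Then $\Theta(\theta,0)=\theta$, and $\Theta(\theta,u)$ has density $(1+u\cos\tau)/2\pi$ modulo $2\pi$.

Let $u_\alpha(a,b,s)$ be smooth functions supported in $B_{2r}\times B_{2r}\times[0,r^2)$, with $|u_\alpha|<1$. Define
$$f^u=\Psi^\alpha_b\circ R[h]\circ E'_t\circ(\Phi^\alpha_a)^{-1},\qquad h(s)=\theta\chi(s)+\Theta(\theta,u_\alpha(a,b,s))-\theta.$$
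By Lemma 1, $f^u$ has the law of a smooth model in $G$.

Take $u=0$ and put $z=(\Phi^\alpha_a)^{-1}x$. The derivative of $f^0(x)$ in $b$ is surjective if $z\in B_{2r}$, and its derivative in $t$ is surjective otherwise. So $f^0$ has a smooth transition density $p_0\in\mathcal R$.

The maps $f^u$ and $f^0$ differ only where $z\in B_r$. There $E'_tz=z$, and the twist angle is $\Theta(\theta,u_\alpha(a,b,|z|^2))$. For $\varphi\in C^\infty(M\times M)$, the difference $I(\varphi)=\mathbb E\int\varphi\,d(\gamma_{f^u}-\gamma_{f^0})$ is therefore
$$I(\varphi)=\frac{w_0}{n^2}\sum_\alpha\int u_\alpha(a,b,|z|^2)\cos\tau\;\varphi(a+B_\alpha z,\,b+A_\alpha e^{\tau J}z)\,\frac{d\tau}{2\pi}\,dz\,da\,db,\tag{3}$$
with $\tau\in[0,2\pi]$. This is exactly linear in $u$, so it remains to solve a linear equation.

**Step 3: twists at small scales.** Choose $\rho\in C_c^\infty((0,1))$ with $\int zz^{\mathsf T}\rho(|z|^2)\,dz=2I$. Let $\kappa_\alpha$ be the image of the signed measure $\rho(|z|^2)\cos\tau\,dz\,d\tau/2\pi$ under
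$$(z,\tau)\mapsto(\xi,\zeta)=(B_\alpha z,A_\alpha e^{\tau J}z).$$
Both marginals of $\kappa_\alpha$ vanish, because $\cos\tau$ has mean zero and $e^{\tau J}$ is orthogonal. Also $\int\xi\zeta^{\mathsf T}d\kappa_\alpha=\Gamma_\alpha$, because the mean of $\cos\tau\,e^{-\tau J}$ is $\Pi/2$.

Define a compactly supported matrix-valued measure $\lambda_\alpha$ on $\mathbb R^{2n}$ by
$$\int\psi\,d\lambda_\alpha=\int\!\int_0^1\!\!\int_0^1\psi(s\xi,s'\zeta)\,\xi\zeta^{\mathsf T}\,ds\,ds'\,d\kappa_\alpha.$$
Its total mass is $\Gamma_\alpha$. Write $v=(a,b)$ and $\varphi_{xy}=(\partial_{x_i}\partial_{y_j}\varphi)$, and let $\langle\cdot,\cdot\rangle$ be the entrywise pairing of matrices. Functions of $\xi$ alone or of $\zeta$ alone have zero $\kappa_\alpha$-integral. So the fundamental theorem of calculus, applied twice, gives for $0<\varepsilon<r$
$$\varepsilon^{-2}\int\varphi(v+\varepsilon v')\,d\kappa_\alpha(v')=\int\langle\varphi_{xy}(v+\varepsilon v'),d\lambda_\alpha(v')\rangle.\tag{4}$$

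For a matrix function $S=\sum_\alpha S^\alpha\Gamma_\alpha$ on $\mathbb R^{2n}$, put
$$\Lambda_\varepsilon S(v)=\sum_\alpha\int S^\alpha(v-\varepsilon v')\,d\lambda_\alpha(v').$$
This operator commutes with derivatives, and $\lambda_\alpha$ has mass $\Gamma_\alpha$. Hence there is $C_0\ge1$, independent of $l$ and $\varepsilon$, such that $\Lambda_\varepsilon$ enlarges supports by at most $C_0\varepsilon$ and
$$\|S-\Lambda_\varepsilon S\|_{C^l}\le C_0\min\big(\|S\|_{C^l},\ \varepsilon\|S\|_{C^{l+1}}\big).\tag{5}$$
Here $\|\cdot\|_{C^l}$ is the largest sup norm of a partial derivative of order at most $l$.

**Step 4: summing over scales.** We correct the error at each scale by using the next one, in the spirit of Dixmier–Malliavin factorisation [DM]. Put $\varepsilon_j=2^{-j}r/(2C_0)$ for $j\ge1$, and
$$T_1=T,\qquad T_{j+1}=T_j-\Lambda_{\varepsilon_j}T_j.$$
All $T_j$ are supported in one compact subset of $B_{2r}\times B_{2r}$.

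Fix $i$. For $j>i$, use the second bound in (5) for the last $i$ steps and the first bound for the others. This gives
$$\|T_j\|_{C^l}\le C_0^{j-1}\varepsilon_{j-1}\cdots\varepsilon_{j-i}\|T\|_{C^{l+i}}\le C_i\,(C_02^{-i})^j\|T\|_{C^{l+i}}.$$
After increasing $C_i$, the final bound also holds for $j\le i$. Thus for every $N$ there are $i(N)$ and $C'_N$ such that
$$\|T_j\|_{C^l}\le C'_N\,\varepsilon_j^N\,\|T\|_{C^{l+i(N)}}\qquad\text{for all }j,l.\tag{6}$$
In particular, $\sum_j\Lambda_{\varepsilon_j}T_j=T$ by telescoping. Now set
$$u_\alpha(a,b,s)=\frac{n^2}{w_0}\sum_{j\ge1}T_j^\alpha(a,b)\,\varepsilon_j^{-n-2}\rho(s/\varepsilon_j^2).$$
By (6) the series converges with all derivatives, including at $s=0$. It has the required support, and $\sup|u_\alpha|\le C\|T\|_{C^k}$ for $k=i(n+3)$. So $f^u$ is defined whenever $\|T\|_{C^k}<\eta:=1/C$.

Substitute this series into (3), rescale $z$ in each term, and use (4):
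$$I(\varphi)=\sum_j\int\langle\varphi_{xy},\Lambda_{\varepsilon_j}T_j\rangle\,dv=\int\langle\varphi_{xy},T\rangle\,dv=\int\varphi\sum_{i,j}\partial_{x_i}\partial_{y_j}T^{ij}\,dv.$$
Hence $f^u$ has the asserted transition density. ∎

**Proposition 4.** *The set $\mathcal R$ has an interior point in $\mathcal D$.*

*Proof.* Cover $M\times M$ by $l$ of the sets $B_r\times B_r$ from Proposition 3, with associated densities $p_1,\dots,p_l$. Take a subordinate smooth partition of unity $\zeta_1,\dots,\zeta_l$, and put $p_*=l^{-1}\sum p_j$.

Let $\Delta=\operatorname{div}\nabla$, with divergence taken for $m$. This elliptic operator is invertible on smooth functions of mean zero. If $q$ is smooth and both its marginals vanish, the tensor field
$$T=\nabla_x\nabla_y\Delta_x^{-1}\Delta_y^{-1}q$$
depends continuously and linearly on $q$ in the $C^\infty$ topology. It satisfies $\operatorname{div}_x\operatorname{div}_yT=q$, so
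$$p_*+q=\frac1l\sum_j\big(p_j+\operatorname{div}_x\operatorname{div}_y(l\zeta_jT)\big).$$
In $G$-charts, $\operatorname{div}_x\operatorname{div}_y$ is the operator in Proposition 3. For $q$ near $0$, every summand therefore lies in $\mathcal R$, and so does their average. ∎

### 3.3. Conclusion

*Proof of Theorem A.* Let $p_*$ be an interior point of $\mathcal R$. Since $p>0$, there is $\lambda\in(0,1)$ such that $p'=(p-\lambda p_*)/(1-\lambda)\in\mathcal D$ is nonnegative. By (2), choose $p''\in\mathcal R$ so close to $p'$ that
$$p_{**}=p_*+\tfrac{1-\lambda}{\lambda}(p'-p'')\in\mathcal R.$$
Then $p=(1-\lambda)p''+\lambda p_{**}\in\mathcal R$. ∎

*Proof of the Corollary.* By Doeblin's theorem there is a unique stationary measure $\mu$. Its density $\pi(y)=\int p(x,y)\,d\mu(x)$ is smooth and positive. By Moser's theorem [Mo], the prescribed isotopy class contains a diffeomorphism $f_0$ preserving $\mu$. The function $p(f_0^{-1}x,y)/\pi(y)$ satisfies the hypotheses of Theorem A with $\mu$ in place of $m$. If $F_t$ is its model, then $F_t\circ f_0$ represents the chain. ∎

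## 4. Flexible sets

Give $M\times M$ the maximum metric. Flexibility is preserved by exchanging the two factors. A flexible set contains the graph of a diffeomorphism, so both its projections are onto.

The next argument, which moves finitely many points at bounded speed, is classical; compare [AP].

**Lemma 5.** *If $f$ is a uniform limit of diffeomorphisms, then $U=\{d(f(x),y)<\varepsilon\}$ is flexible.*

*Proof.* A compact $K\subset U$ lies in $\{d(f(x),y)\le\varepsilon-4\delta\}$ for some $\delta\in(0,\varepsilon/4)$. Choose a diffeomorphism $f'$ within $\delta$ of $f$, and put $L=\{d(f'(x),y)\le\varepsilon-2\delta\}\subset U$.

Suppose open sets $W_i$ contain points $(x_i,y_i)\in K$. Join $f'(x_i)$ to $y_i$ by smooth paths $c_i:[0,1]\to M$ of speed less than $\varepsilon-2\delta$. The diagonal has codimension $n\ge2$. So after an arbitrarily $C^1$-small perturbation, which may move the endpoints, $c_i(t)\ne c_j(t)$ for all $t$ and all $i\ne j$. By a partition of unity, the velocities extend to a time-dependent field of norm at most $\varepsilon-2\delta$. If $h$ is its time-one map, the graph of $h\circ f'$ lies in $L$ and meets every $W_i$. ∎

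**Lemma 6.** *Let $U$ be flexible and $K\subset U$ compact. There are a compact $L$ with $K\subset L\subset U$ and $\delta_0>0$ with the following property. Let $D_i$ be finitely many disjoint closed balls of radius less than $\delta_0$, let $C_i\subset\operatorname{int}D_i$ be compact, and let $O_i$ be open sets such that $\operatorname{int}D_i\times O_i$ meets $K$. Then some diffeomorphism with graph in $L$ maps each $C_i$ into $O_i$.*

*Proof.* Take $L_0\supset K$ from the definition of flexibility. Choose $\delta_0$ below the injectivity radius such that the closed $2\delta_0$-neighbourhood $L$ of $L_0$ lies in $U$. There is a diffeomorphism $g$ with graph in $L_0$ for which each open set $g^{-1}(O_i)\cap\operatorname{int}D_i$ is nonempty. Precompose $g$ with diffeomorphisms supported in the $D_i$ that move each $C_i$ into this open set. ∎

A *$\delta$-packing* consists of finitely many disjoint closed balls $D$ of radius less than $\delta$, together with a continuous $\psi:M\to[0,1]$ supported in the union of their interiors. Write $\psi_D=\psi1_D$, which is continuous.

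**Lemma 7.** *For every $\delta\in(0,1)$ there is a random $\delta$-packing, taking finitely many values, with $\mathbb E\psi(x)>1-\delta$ for all $x$.*

*Proof.* Otherwise the convex hull of all possible $\psi$ misses the open convex set $\{h\in C(M):\min h>1-\delta\}$. By Hahn–Banach there is a separating functional. It is positive, because this set is stable under adding nonnegative functions. We obtain a probability measure $\mu$ with $\int\psi\,d\mu\le1-\delta$ for every packing.

However, by the Vitali–Besicovitch theorem [F, §2.8], $\mu$-almost all of $M$ is covered by countably many disjoint closed balls of radius less than $\delta$ with $\mu$-null boundaries. So $\int\psi\,d\mu$ can be made arbitrarily close to $1$, a contradiction. ∎

Let $W_1$ denote the Wasserstein distance.

**Lemma 8.** *Let $K,L$ be as in Lemma 6, and let $Q$ be a Feller kernel with $Q_x(K_x)=1$ for all $x$.*

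*(a) There are random diffeomorphisms $f_j$ with graphs in $L$, each taking finitely many values, such that $\sup_xW_1(\operatorname{law}f_j(x),Q_x)\to0$.*

*(b) There are nonrandom diffeomorphisms $g_j$ with graphs in $L$ such that $\gamma_{g_j}\to m(dx)Q_x(dy)$ weakly.*

*Proof.* Take the random $\delta$-packing of Lemma 7, with $\delta<\delta_0$. Given the packing, choose independently for each ball $D$, with centre $z_D$, a point $y_D\in K_{z_D}$. Take its law to be finitely supported and within $\delta$ of $Q_{z_D}$ in $W_1$. Lemma 6 gives $f$ with graph in $L$ mapping each $\operatorname{supp}\psi_D$ into $B(y_D,\delta)$.

Every $x$ lies in $\operatorname{supp}\psi$ with probability at least $1-\delta$. Hence
$$W_1(\operatorname{law}f(x),Q_x)\le\delta\operatorname{diam}M+2\delta+\sup_{d(z,z')\le\delta}W_1(Q_z,Q_{z'}),$$
which proves (a).

For (b), fix $\varphi\in C(M\times M)$ and put $Y=\sum_D\varphi(z_D,y_D)\int\psi_D\,dm$. Given the packing, the variance of $Y$ is at most $\|\varphi\|_\infty^2\max_Dm(D)$, which tends to $0$ with $\delta$. The two differences
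$$Y-\int\varphi\,d\gamma_f,\qquad\mathbb E[Y\mid\text{packing}]-\iint\varphi\,dQ_x\,dm$$
are bounded in absolute value by $o(1)+\|\varphi\|_\infty\int(1-\psi)\,dm$, which tends to $0$ in mean. So $\int\varphi\,d\gamma_f$ converges in probability to the desired value. Select realisations using a countable dense set of functions $\varphi$. ∎

## 5. Proof of Theorem B

The conservative case needs two standard facts. The first is the following.

**(Z)** Let $(\phi_i)$ be a finite smooth partition of unity with no $\phi_i$ identically zero. For reals $t_i$ with sum zero, there are smooth functions $e_i$, depending linearly on $(t_i)$ and compactly supported in $\{\phi_i>0\}$, with $\sum e_i=0$ and $\int e_i\,dm=t_i$.

To see this, transfer mass along a spanning tree of the intersection graph of the sets $\{\phi_i>0\}$, using a fixed bump function in each overlap.

**Lemma 9.** *If smooth positive probability measures $\mu_j$ converge weakly to $m$, there are diffeomorphisms $h_j$ with $(h_j)_*\mu_j=m$ and $h_j\to\mathrm{id}$ uniformly.*

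*Proof.* For small $\delta$, cover $M$ by balls $Y_i$ of radius $\delta$, coloured with $c$ colours so that balls of one colour are disjoint. Here $c$ depends only on $M$. Order the balls by colour, and take a subordinate partition of unity as in (Z).

For $\mu=\mu_j$, apply (Z) with $t_i=\int\phi_i\,d(\mu-m)$. For large $j$ we have $|e_i|\le\phi_i/2$. Then
$$\nu_k=\sum_{i>k}\phi_i\mu+\sum_{i\le k}(\phi_i+e_i)m$$
is a sequence of smooth positive measures leading from $\mu$ to $m$. Each difference $\nu_k-\nu_{k-1}$ has mass zero and compact support in $Y_k$. Moser's argument [Mo], with a compactly supported primitive, gives a diffeomorphism supported in $Y_k$ carrying $\nu_{k-1}$ to $\nu_k$. The composition of these maps moves points by at most $2c\delta$. ∎

Theorem B follows from this claim.

**Claim.** *Some random diffeomorphism with graph in $U$, preserving $m$ in case 2, has a continuous transition density $\hat p\le3p$.*

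Indeed, put $p_0=p$ and $p_{j+1}=(4p_j-\hat p_j)/3$. Then $p_j/3\le p_{j+1}\le4p_j/3$, so each $p_j$ satisfies the same hypotheses with the same $U$. We have
$$p=\sum_{j<N}\tfrac14\left(\tfrac34\right)^j\hat p_j+\left(\tfrac34\right)^Np_N.$$
For every $x$, the last term has mass $(3/4)^N$. So the countable mixture of the corresponding random diffeomorphisms represents $p$.

*Proof of the Claim.* We first find a continuous transition density $q\le2p$ with compact support in $U$, which is doubly stochastic in case 2.

Take continuous functions $0\le q_j\uparrow p$ with compact supports in $U$. By Dini's theorem, $\int q_j(x,y)\,dm(y)\to1$ uniformly. In case 1, take $j$ large and divide $q_j$ by this integral.

In case 2, both marginals of $q_j$ converge uniformly to $1$. Choose finitely many open boxes $X_i\times Y_i$ with closures in $U$, such that the $X_i$ cover $M$ and the $Y_i$ cover $M$. We may assume that $q_1$ has a positive lower bound on these boxes. Put $\tilde q=q_j/\iint q_j$, and write its two marginals as $1-a(x)$ and $1-b(y)$.

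The functions $a,b$ have mean zero and tend uniformly to zero as $j\to\infty$. Apply (Z) to a partition of unity subordinate to $(X_i)$, with $t_i=\int\phi_ia\,dm$. Then $a=\sum a_i$, where $a_i=\phi_ia-e_i$ has mean zero, is supported in $X_i$, and tends uniformly to zero. Decompose $b=\sum b_i$ in the same way using $(Y_i)$. Fix continuous probability densities $\alpha_i,\beta_i$ supported in $X_i,Y_i$, and put
$$q(x,y)=\tilde q(x,y)+\sum_i\big(a_i(x)\beta_i(y)+\alpha_i(x)b_i(y)\big).$$
Both marginals equal $1$. The correction is uniformly small and supported in the boxes, so $0\le q\le2p$ for large $j$.

Now let $K=\operatorname{supp}q$ and take $L$ from Lemma 6. Choose a compact neighbourhood $L'\subset U$ of $L$, and put $\beta=\min_{L'}p>0$. It suffices to find a random diffeomorphism with graph in $L'$ and continuous density $\hat p$ satisfying $|\hat p-q|\le\beta$. Such a density vanishes outside $L'$ and is at most $3p$ on $L'$.

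In case 1, use $E_t\circ f_j$, with $f_j$ from Lemma 8(a) and $t$ independent of it. The density is $\mathbb E\,k_\delta(f_j(x),y)$. By (1), it converges uniformly to $\mathbb E\,q(x,E_t^{-1}y)$ as $j\to\infty$. This in turn converges uniformly to $q$ as $\delta\to0$. Choose $\delta$ small and then $j$ large.

In case 2, take $g_j$ from Lemma 8(b). Then $(g_j)_*m\to m$ weakly. Lemma 9 gives $h_j\to\mathrm{id}$ such that $h_jg_j$ preserves $m$, and still $\gamma_{h_jg_j}\to q\,m\otimes m$. By (S1)–(S3), the map $E_th_jg_jE_s^{-1}$ works for $\delta$ small and then $j$ large. ∎

## 6. Proof of Theorem C

We split the kernel into kernels carried by ever thinner flexible sets, alternating between the two directions.

**Proposition 10.** *Let $P$ be adapted to a flexible set $U$, and let $\eta>0$. Then $P$ is a countable convex combination of kernels, each adapted to a flexible set $V$ with $\overline V\subset U$. We may require either*

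*(v) $\operatorname{diam}V_x\le2\eta$ for all these sets $V$ and all $x$; or*

*(h) $\operatorname{diam}V^y\le2\eta$ for all these sets $V$ and all $y$.*

*Proof.* We are free to decrease $\eta$. For a continuous $\rho\ge0$ on $M\times M$, write $\rho P$ for $\rho(x,y)P_x(dy)$. Call $\rho$ *normalised* if $\rho P$ has mass $1$ for every $x$. In that case $\rho P$ is Feller.

**Reduction.** It suffices to construct a random pair $(V,\rho)$, taking finitely many values, such that $V$ is as required, $\rho$ is normalised and vanishes outside $V$, and
$$\mathbb E\rho\le C,\tag{7}$$
where $C\ge1$ depends only on $M$.

Indeed, mix $\rho$ with a small multiple of a normalised continuous function that is positive exactly on $V$. Then $\rho P$ is adapted to $V$, and $\mathbb E\rho\le C+1$. With $\lambda=1/(2C+2)$,
$$P=\lambda\,\mathbb E[\rho P]+(1-\lambda)P',\qquad P'=\frac{1-\lambda\mathbb E\rho}{1-\lambda}\,P.$$
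The kernel $P'$ is again adapted to $U$. Since $\lambda$ is fixed, iteration exhausts $P$.

By Dini's theorem, there is a continuous $\chi:M\times M\to[0,1]$ with compact support $K\subset U$ and $\int\chi(x,y)P_x(dy)\ge\frac12$ for all $x$.

**Construction for (v).** Let $Q$ be $\chi P$ divided by its mass at each $x$, so that $Q_x\le2P_x$. Take $L$ from Lemma 6, and decrease $\eta$ so that the closed $\eta$-neighbourhood of $L$ lies in $U$. Put
$$b(z,y)=(\eta-d(z,y))_+,\qquad N(x,z)=\int b(z,y)P_x(dy).$$
The function $N$ is continuous, and positive on $L$. With $f_j$ from Lemma 8(a), define
$$V=\{d(f_j(x),y)<\eta\},\qquad\rho(x,y)=\frac{b(f_j(x),y)}{N(x,f_j(x))}.$$
By Lemma 5, only (7) remains to be checked. As $j\to\infty$, uniformly in $(x,y)$,
$$\mathbb E\rho(x,y)\longrightarrow\int\frac{b(z,y)}{N(x,z)}Q_x(dz)\le2\int_{K_x}\frac{b(z,y)}{N(x,z)}P_x(dz).$$
Cover $B(y,\eta)$ by $c$ Borel sets $Z$ of diameter at most $\eta/2$, where $c$ depends only on $M$. For $z\in Z$ we have $N(x,z)\ge\frac\eta2P_x(Z)$, while $b\le\eta$. Each $Z$ thus contributes at most $2$ to the last integral. Hence $\mathbb E\rho\le4c+1$ for large $j$.

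**Construction for (h).** Put
$$\omega(\delta)=\sup_{x,y}P_x(\overline B(y,\delta)).$$
Then $\omega(\delta)\to0$ as $\delta\to0$. Otherwise compactness and weak continuity would give an atom of some $P_x$.

Apply Lemma 6 with the factors exchanged. It gives $\delta_0$ and a compact $L\subset U$, and the diffeomorphisms $g$ that it produces satisfy $(g(y),y)\in L$ for all $y$. Decrease $\eta$ so that the closed $\eta$-neighbourhood of $L$ lies in $U$.

Choose nonempty open boxes $O_i\times Y_i\subset\{\chi>0\}$, $1\le i\le l$, such that the $O_i$ cover $M$ and have diameter less than $\eta$. Let $(\phi_i)$ be a partition of unity subordinate to $(O_i)$.

Choose disjoint closed balls $D_i^*\subset Y_i$ of radius less than $\delta_0$. Make them so small that their union has a neighbourhood $W$ with $P_x(W)\le\frac18$ for every $x$. Take nonzero continuous functions $\beta_i\ge0$ supported in $\operatorname{int}D_i^*$. For $x\in O_i$ we have $\int\beta_i\,dP_x>0$. So
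$$b_i(x,y)=\frac{\beta_i(y)}{\int\beta_i\,dP_x}$$
is bounded on $\operatorname{supp}\phi_i\times M$. Let $H$ be a common bound.

Now take the random $\delta$-packing of Lemma 7, with $\delta<\delta_0$. Discard the balls that meet some $D_i^*$; for small $\delta$ they lie in $W$. Give the remaining balls independent uniform labels $\ell(D)\in\{1,\dots,l\}$. Lemma 6 provides a diffeomorphism $g$ such that

- $g(\operatorname{supp}\beta_i)\subset O_i$ for all $i$;
- $g(\operatorname{supp}\psi_D)\subset O_{\ell(D)}$ whenever $O_{\ell(D)}\times\operatorname{int}D$ meets $K$.

Let $V=\{d(x,g(y))<\eta\}$. This set is flexible, has closure in $U$, and satisfies (h). Define
$$a_i(x,y)=4l\,\chi(x,y)\sum_{\ell(D)=i}\psi_D(y),\qquad Z_i(x)=\int a_i(x,y)P_x(dy),$$
$$\rho(x,y)=\sum_i\phi_i(x)\left[\frac{a_i(x,y)}{\max(1,Z_i(x))}+(1-Z_i(x))_+\,b_i(x,y)\right].$$
The function $\rho$ is continuous and normalised. If $\rho(x,y)>0$, then $x$ and $g(y)$ lie in a common $O_i$, so $(x,y)\in V$. Since $\mathbb Ea_i\le4$,
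$$\mathbb E\rho\le4+H\sup_{i,x}\Pr(Z_i(x)<1).$$

Fix $i$ and $x$. By Markov's inequality, $\int(1-\psi)\,dP_x\le\frac1{16}$ with probability at least $1-16\delta$. Given such a packing, $Z_i(x)$ has mean at least
$$4\left(\tfrac12-\tfrac18-\tfrac1{16}\right)=\tfrac54$$
and variance at most $16l\sum_DP_x(D)^2\le16l\,\omega(\delta)$. Chebyshev's inequality gives
$$\Pr(Z_i(x)<1)\le16\delta+256\,l\,\omega(\delta).$$
The numbers $l$ and $H$ were fixed before $\delta$. Hence $\mathbb E\rho\le5$ for small $\delta$, which proves (7). ∎

*Proof of Theorem C.* Start from $(V_0,P^0)=(U,P)$. At step $k$, apply Proposition 10 to $(V_{k-1},P^{k-1})$ with $\eta=1/k$, using (v) for odd $k$ and (h) for even $k$. Choose a component $(V_k,P^k)$ at random according to its weight. Each pair takes countably many values, and
$$\overline{V_k}\subset V_{k-1},\qquad\mathbb EP^k_x=P_x.$$

Consider the compact set $\Gamma=\bigcap_{k\ge1}\overline{V_k}\subset U$. Each fibre $\Gamma_x$ or $\Gamma^y$ is a nested intersection of nonempty compact sets with diameters tending to zero, so it is a single point. Thus $\Gamma$ is the closed graph of a bijection $F$ of the compact space $M$, and $F$ is a homeomorphism.

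For each possible value of $V_k$, choose a diffeomorphism with graph in it. These random diffeomorphisms converge uniformly to $F$, so $F$ is measurable.

Finally, $P^k_x$ is concentrated on $(V_k)_x$, and these sets shrink to $F(x)$. For every $x$ and every $\varphi\in C(M)$, dominated convergence gives
$$\int\varphi\,dP_x=\lim_{k\to\infty}\mathbb E\int\varphi\,dP^k_x=\mathbb E\,\varphi(F(x)).\qquad∎$$

## References

[AP] S. Alpern, V. S. Prasad, *Typical Dynamics of Volume Preserving Homeomorphisms*, Cambridge University Press, 2000.

[BC] R. M. Blumenthal, H. H. Corson, On continuous collections of measures, *Ann. Inst. Fourier* 20 (1970), 193–199.

[BDV] C. Bonatti, L. J. Díaz, M. Viana, *Dynamics Beyond Uniform Hyperbolicity*, Springer, 2005.

[BG] Y. Brenier, W. Gangbo, $L^p$ approximation of maps by diffeomorphisms, *Calc. Var. PDE* 16 (2003), 147–164.

[BV] M. Benedicks, M. Viana, Random perturbations and statistical properties of Hénon-like maps, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 23 (2006), 713–752.

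[DM] J. Dixmier, P. Malliavin, Factorisations de fonctions et de vecteurs indéfiniment différentiables, *Bull. Sci. Math.* 102 (1978).

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[JKR] J. Jost, M. Kell, C. S. Rodrigues, Representation of Markov chains by random maps: existence and regularity conditions, arXiv:1207.5003.

[JMPR] J. Jost, R. Matveev, J. W. Portegies, C. S. Rodrigues, On the regular representation of measures, arXiv:1610.02986.

[Ka] A. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems, *Math. USSR Izv.* 7 (1973), 535–571.

[Ki] Yu. Kifer, *Ergodic Theory of Random Transformations*, Birkhäuser, 1986.

[Mo] J. Moser, On the volume elements on a manifold, *Trans. Amer. Math. Soc.* 120 (1965), 286–294.

[Q] A. N. Quas, On representations of Markov chains by random smooth maps, *Bull. London Math. Soc.* 23 (1991), 487–492.

[S] V. N. Sudakov, *Geometric Problems in the Theory of Infinite-Dimensional Probability Distributions*, Proc. Steklov Inst. Math. 141, 1979.

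[ZH] H. Zmarrou, A. J. Homburg, Bifurcations of stationary measures of random diffeomorphisms, *Ergodic Theory Dynam. Systems* 27 (2007), 1651–1692.
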